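\documentclass[12pt,reqno]{article}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def \proof {\noindent {\bf Proof.}\ \ }
\def \endproof {{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\def \R {\mathbb{R}}
\def \Z {\mathbb{Z}}
\def \E {\mathbb{E}}
\def \P {\mathbb{P}}
\def \one {{\bf 1}}
\def \JJ {\mathcal{J}}
\def \SS {\mathcal{S}}
\def \e {\varepsilon}
\def \d {\delta}
\def \l {\lambda}
\def \s {\sigma}
\def \conv {{\rm conv}}
\def \VC {{\rm VC}}
\def \fat {{\rm fat}}

\begin{document}
\title{Entropy, dimension and an extremal subset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mendelson and Vershynin bounded the $\ell_p$ and $\ell_\infty$ entropy
of a convex body by the dimension of the cubes that fit in its
coordinate projections. We give a short proof of both bounds by
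examining a single extremal subset of the body. The proof uses no
induction and no random selection of coordinates, and it gives the
optimal power of the logarithm in the $\ell_p$ bound.
\end{abstract}

\section{Introduction}

Suppose that $n$ vectors in the unit ball of a Banach space have
Rademacher average at least $\d n$. By a theorem of J.~Elton \cite{E},
some $sn$ of them are $(1/t)$-equivalent to the unit vector basis of
$\ell_1$, where $s,t>0$ depend on $\d$ alone. After work of A.~Pajor
\cite{Pa} and M.~Talagrand \cite{T}, the correct orders $s\sim\d^2$ and
$t\sim\d$ were found by S.~Mendelson and R.~Vershynin \cite{MV1}. They
deduced them from an entropy estimate, and the aim of this note is a
simpler proof of that estimate.

Write $B_p^n$ for the unit ball of $\ell_p^n$, and $P_\s$ for the
coordinate projection onto $\R^\s$, where $\s\subset\{1,\ldots,n\}$.
For a convex set $K\subset\R^n$, let $\VC(K,t)$ be the largest $|\s|$
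for which $P_\s K$ contains a translate of $[0,t]^\s$. Let $N(K,D,t)$
be the least number of translates of $tD$ that cover $K$. For subsets
of $\{0,1\}^n$, R.~Dudley \cite{D} showed that the classical VC
dimension bounds the normalized Euclidean entropy, independently of
$n$. The convex counterpart is the following.

\begin{theorem} \label{main}
There is an absolute constant $C$ with the following property. Let
$K\subset B_\infty^n$ be a nonempty convex set and let $0<t<1$. Then
for every $1<p<\infty$,
\begin{equation} \label{bp}
\log N(K,n^{1/p}B_p^n,t)\le Cp^2\log(2/t)\cdot\VC(K,t/16).
\end{equation}
Also, for every $M\ge1$,
\begin{equation} \label{binfty}
\log N(K,B_\infty^n,t)\le CM^2\log^2(2/t)\cdot\VC(K,t/16)
\end{equation}
whenever at least one of the two sides of \eqref{binfty} exceeds
$t^Mn$.
\end{theorem}

This contains Theorem 1.1 of \cite{MV1}, where \eqref{bp} has
$\log^2(2/t)$ in place of $\log(2/t)$. The single logarithm, which is
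needed for $K=B_\infty^n$, was first obtained in \cite{MV2} (for
$p\ne2$, with constants depending on $p$). The range of $M$ is left
implicit in \cite{MV1}. For $0<M<1$ our proof gives \eqref{binfty}
with $M^2$ replaced by $1$, and the example $K=B_\infty^n$, $t=1/10$
shows that the factor $M^2$ cannot be kept as $M\to0$.

Let us recall the earlier proofs. In \cite{MV1} the body is
discretized, the number of coordinates is reduced by a random
selection, and cubes are counted by a recursion that comes from
\cite{ABCH}. A separate comparison of entropies then gives
\eqref{binfty}. In \cite{MV2} the recursion is replaced by a small
deviation lemma and the inductive construction of a separating tree;
the discretization and the random selection remain. M.~Rudelson and
R.~Vershynin \cite{RV} developed this scheme further, and proved an
$\ell_\infty$ bound sharper than \eqref{binfty}, which we do not
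recover. Another route to $\ell_\infty$ bounds, taken in \cite{AMMSW},
rests on the halving argument of \cite{AHHM} for partial concept
classes. Bounds free of $n$ are obtained in \cite{AHMW} by sample
compression and the rounding of fractional covers. The papers
\cite{AMMSW,AHMW} seek the best constant in the scale, which we do not
try to optimize.

Our argument runs as follows. Give each $k$-dimensional lattice cube
the weight $\l^k$, and let $W(B)$ be the total weight of the lattice
cubes in the coordinate projections of $\conv B$. Inside a separated
subset of $K$, choose $B$ to maximize $|B|/W(B)^p$. Comparing $B$ with
its two parts on either side of a slab shows that $B$ is concentrated
in almost every coordinate, and a set that is both separated and
concentrated is small. The weight, together with one double count, does
the work of the random selection. The maximal choice takes the place of
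the tree, and the formula for $(a+b)^2$ takes the place of the small
deviation lemma. Only the inequalities of Markov, Minkowski and Jensen
are used.

Several ingredients are borrowed. Gluing two copies of a cube into a
cube of higher dimension goes back to Pajor's proof of the
Sauer--Shelah lemma \cite{Pa}, and appears in
\cite{ABCH,MV1,MV2,RV}. For $\l=1$, $W(B)$ is the cell content of
$\conv B$ from \cite{RV}. The comparison of
$|B_-|^{1/p}+|B_+|^{1/p}$ with $|B|^{1/p}$ is the splitting rule for
the trees of \cite{MV2,RV}, and our maximal choice is an extremal form
of that induction. Optimizing a ratio over subsets is a familiar device
(see e.g.\ \cite{Pe}), and our double count is in the spirit of the
edge count in D.~Haussler's packing lemma \cite{H}. What appears to be
new is the use of the weight to remove $n$ from the estimate, and the
computation \eqref{square}.

In Section \ref{s:bp} we construct the extremal subset and prove
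\eqref{bp}, and in Section \ref{s:binfty} we prove \eqref{binfty}.
These two sections are the whole proof of Theorem \ref{main}. Sections
\ref{s:convex} and \ref{s:fat} record the known consequences for
Elton's theorem and for classes of functions. The letters $C,c$ stand
for positive absolute constants, not always the same ones, and $\log$
is the natural logarithm.

\section{$B_p^n$-entropy} \label{s:bp}

Both parts of Theorem \ref{main} come from the fact that every finite
subset of $K$ has a large part which is concentrated in most
coordinates.

\begin{theorem} \label{concentration}
Let $K\subset B_\infty^n$ be convex, let $0<\tau,\e<1$ and $p\ge2$, and
put $v=\VC(K,\tau)$. Every nonempty finite set $A\subset K$ has a subset
$B$ with
\begin{equation} \label{large}
|A|\le\Big(\frac{17}{\tau\e}\Big)^{pv}|B|
\end{equation}
such that independent uniform random points $X,Y$ of $B$ satisfy
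\begin{equation} \label{moment}
\big(\E|X(i)-Y(i)|^p\big)^{1/p}\le4\tau
\end{equation}
for all but at most $\e n$ coordinates $i$.
\end{theorem}

If $v=0$, any two points of $K$ differ by less than $\tau$ in each
coordinate, and $B=A$ will do. So assume that $v\ge1$, and set
$\l=3v/(\e n)$.

Let $\JJ$ be the family of the intervals $[k\tau,(k+1)\tau]$, $k\in\Z$,
that lie in $[-1,1]$. A {\em cell} is a product
$Q=\prod_{i\in\s}J_i\subset\R^\s$ with $J_i\in\JJ$. Its dimension is
$|\s|$ and its {\em weight} is $\l^{|\s|}$. The choice $\s=\emptyset$
gives one cell, a point, of weight $1$. For $B\subset K$, let $\SS(B)$
be the family of all cells $Q$ with $Q\subset P_\s(\conv B)$, and let
$W(B)$ be their total weight. Thus $\SS(B)$ increases with $B$, and
$W(\emptyset)=0$.

The cells in $\SS(B)$ have dimension at most $v$, and there are at most
$(2n/\tau)^k/k!$ cells of dimension $k$. Hence for nonempty
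$B\subset K$,
\begin{equation} \label{weight}
1\le W(B)\le\sum_{k=0}^v\Big(\frac{6}{\tau\e}\Big)^k\frac{v^k}{k!}
\le\Big(\frac{6e}{\tau\e}\Big)^v\le\Big(\frac{17}{\tau\e}\Big)^v.
\end{equation}

A coordinate $i$ and an interval $J=[h,h+\tau]\in\JJ$ determine two
subsets of $B$,
$$
B_-=\{x\in B:\ x(i)\le h\},\qquad B_+=\{x\in B:\ x(i)\ge h+\tau\}.
$$
The next lemma says that, on average, they have few cells in common.

\begin{lemma} \label{overlap}
Let $B\subset K$ be nonempty, and let $\eta(i,J)\in[0,1]$ be the total
weight of $\SS(B_-)\cap\SS(B_+)$ divided by $W(B)$. Then
$$
\sum_{i=1}^n\sum_{J\in\JJ}\eta(i,J)\le\frac{v}{\l}=\frac{\e n}{3}.
$$
\end{lemma}

\proof Let $Q\subset\R^\s$ be a cell in $\SS(B_-)\cap\SS(B_+)$. Then
$i\notin\s$, since no interval lies both to the left and to the right
of $J$. Each $z\in Q$ is the projection of a point of $\conv B_-$ and
of a point of $\conv B_+$. The segment joining these two points lies in
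$\conv B$, and its projection onto $\R^{\s\cup\{i\}}$ contains
$\{z\}\times J$. Therefore $Q\times J\in\SS(B)$.

It follows that the cells of $\SS(B)$ whose $i$-th side is $J$ have
total weight at least $\l\,\eta(i,J)W(B)$. Sum over $i$ and $J$. Each
cell of $\SS(B)$ is counted at most $v$ times, so
$\l\sum\eta(i,J)W(B)\le vW(B)$.
\endproof

\noindent{\bf Proof of Theorem \ref{concentration}. }
Choose a nonempty $B\subset A$ that maximizes $|B|/W(B)^p$. Then
$|A|/W(A)^p\le|B|$, and \eqref{large} follows from \eqref{weight}.

Fix $i$ and $J=[h,h+\tau]$. Write $\eta=\eta(i,J)$ and
$$
a=\frac{W(B_-)}{W(B)},\qquad b=\frac{W(B_+)}{W(B)}.
$$
Since $\SS(B_-)\cup\SS(B_+)\subset\SS(B)$, we have $a,b\le1$ and
$a+b\le1+\eta$. By the maximality of $B$,
\begin{equation} \label{maximal}
\P\{X\in B_-\}\le a^p\le a^2,\qquad \P\{X\in B_+\}\le b^p\le b^2.
\end{equation}
(This is trivial for an empty $B_\pm$.) As $(1+\eta)^2\le1+3\eta$, we
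obtain
\begin{equation} \label{square}
2ab=(a+b)^2-a^2-b^2\le\P\{h<X(i)<h+\tau\}+3\eta.
\end{equation}

Let $E_J$ be the event that $J$ lies between $X(i)$ and $Y(i)$, that
is, one of $X,Y$ is in $B_-$ and the other is in $B_+$. By
\eqref{maximal}, $\P(E_J)\le2(ab)^p$, so $\|\one_{E_J}\|_{L_p}\le2ab$.
The intervals of $\JJ$ have disjoint interiors, so summing
\eqref{square} over $J$ gives
$$
\sum_{J\in\JJ}\|\one_{E_J}\|_{L_p}\le1+3\sum_{J\in\JJ}\eta(i,J).
$$
By Lemma \ref{overlap}, the right-hand side exceeds $2$ for at most
$\e n$ coordinates $i$. Finally, the intervals of $\JJ$ that lie between
$X(i)$ and $Y(i)$ fill the segment joining them, except for a length of
at most $2\tau$. Thus
$$
|X(i)-Y(i)|\le\tau\Big(2+\sum_{J\in\JJ}\one_{E_J}\Big),
$$
and Minkowski's inequality gives \eqref{moment} for all the other
coordinates.
\endproof

\noindent{\bf Proof of \eqref{bp}. }
We may assume that $p\ge2$, since $\sqrt nB_2^n\subset n^{1/p}B_p^n$
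for $p<2$. Let $\|x\|=(\frac1n\sum_i|x(i)|^p)^{1/p}$, and let $A$ be a
maximal subset of $K$ whose distinct points satisfy $\|x-y\|>t$. Then
$A$ is finite and $N(K,n^{1/p}B_p^n,t)\le|A|$.

Apply Theorem \ref{concentration} with $\tau=t/16$ and $\e=\tau^p$. On
the exceptional coordinates we use $|X(i)-Y(i)|\le2$, and so
$$
\E\|X-Y\|^p\le(4\tau)^p+2^p\e=(t/4)^p+(t/8)^p<t^p/2.
$$
If $B$ had two or more points, then $X\ne Y$ with probability at least
$1/2$, and the left-hand side would be at least $t^p/2$. Hence $|B|=1$,
and \eqref{large} yields
$$
\log|A|\le pv\log(17/\tau^{p+1})\le Cp^2\log(2/t)\cdot v,
$$
where $v=\VC(K,t/16)$.
\endproof

\noindent{\bf Remark. } For $\l\le1$, $W(B)$ is the expected number of
cells of $\SS(B)$ that survive when each coordinate is retained
independently with probability $\l$. This is why the weight can stand
in for the random selection of \cite{MV1,MV2}. Since no selection is
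actually made, there is no need to show that one preserves separation,
or to solve an inequality with $\log|A|$ on both sides.

\section{$B_\infty^n$-entropy} \label{s:binfty}

Estimate \eqref{binfty} follows from the next bound, in which $p$ is a
free parameter.

\begin{theorem} \label{cube}
Let $K\subset B_\infty^n$ be a nonempty convex set, let $0<t<1$, and put
$v=\VC(K,t/16)$. Then for every $p\ge2$,
\begin{equation} \label{free}
\log N(K,B_\infty^n,t)\le6\,(pv+2^{-p}n)\log(2^p/t).
\end{equation}
\end{theorem}

For $v\ge1$, the choice $2^p=4n/v$ gives the bound
$Cv\log(4n/v)\log(4n/tv)$, an estimate of Sauer--Shelah type like
Theorem 3.1 of \cite{MV1}.

\medskip

\proof Let $A$ be a maximal subset of $K$ whose distinct points satisfy
$\|x-y\|_\infty>t$, so that $N(K,B_\infty^n,t)\le|A|$. Apply Theorem
\ref{concentration} with $\tau=t/16$ and $\e=2^{-p}$. Let $D(x,y)$ be
the number of coordinates with $|x(i)-y(i)|>t/2$. By \eqref{moment} and
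Markov's inequality, $\E D(X,Y)\le\e n+2^{-p}n=2\e n$. Fix $y\in B$
with $\E D(X,y)\le2\e n$.

For each $i$, partition $[-1,1]$ into a central interval, consisting of
the points within $t/2$ of $y(i)$, and at most $4/t$ other intervals of
length at most $t$. The products of these intervals partition
$B_\infty^n$ into boxes, each containing at most one point of $B$. The
box containing $x$ has $D(x,y)$ non-central sides. So for
$\theta=\e t/4$, Jensen's inequality gives
$$
|B|\,\theta^{2\e n}\le\sum_{x\in B}\theta^{D(x,y)}
\le(1+4\theta/t)^n\le e^{\e n}.
$$
Put $L=\log(1/\e t)\ge\log4$. Together with \eqref{large}, this shows
that
$$
\log|A|\le pv\,(L+\log272)+\e n\,(1+2\log4+2L)\le6(pv+\e n)L,
$$
which is \eqref{free}.
\endproof

\noindent{\bf Proof of \eqref{binfty}. }
Let $u=(2/t)^M\ge2$, and choose $p$ so that $2^p=u^{10}$. Then
$\log(2^p/t)\le11\log u$ and $66\log u\le u^9$. Therefore \eqref{free}
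gives
$$
\log N(K,B_\infty^n,t)\le1000\,v\log^2u+\frac nu
\le1000\,M^2\log^2(2/t)\cdot v+\frac{t^Mn}{2}.
$$
Take $C=2000$ in \eqref{binfty}, and call its left and right sides $H$
and $R$. We have shown that $H\le(R+t^Mn)/2$. If $t^Mn<H$ or $t^Mn<R$,
this implies $H\le R$.
\endproof

\section{Application to convex bodies} \label{s:convex}

For completeness we deduce the optimal Elton theorem, in the form given
in \cite{MV2}. The deduction is that of \cite{MV1,MV2}. It uses
Dudley's inequality (\cite{Pi}, Theorem 5.6): if $g=(g_i)$ is a
standard gaussian vector and $T\subset\R^n$ is finite, then
$$
\E\max_{x\in T}\langle g,x\rangle
\le C\int_0^\infty\sqrt{\log N(T,B_2^n,u)}\,du.
$$
Rademacher averages are at most $\sqrt{\pi/2}$ times gaussian ones, so
it is enough to treat the latter.

\begin{theorem} \label{elton}
Let $x_1,\ldots,x_n$ lie in the unit ball of a real Banach space, and
suppose that $\E\|\sum_ig_ix_i\|\ge\d n$ with $\d>0$. Then there are
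$s,t\in(0,1]$ with
$$
s\ge c\d^2,\qquad t\ge c\d,\qquad \sqrt s\,t\log^{1.6}(2/t)\ge c\d,
$$
and a set $\s$ of size $sn$ such that
$\|\sum_{i\in\s}a_ix_i\|\ge t\sum_{i\in\s}|a_i|$ for all real $(a_i)$.
\end{theorem}

\proof Note that $\d<1$. The set $K=\{(f(x_i))_{i\le n}:\|f\|\le1\}$,
where $f$ runs over linear functionals, is a symmetric convex subset of
$B_\infty^n$, and $\sup_{x\in K}\langle a,x\rangle=\|\sum_ia_ix_i\|$.
Write $N(u)=N(K,\sqrt nB_2^n,u)$, which equals $1$ for $u\ge1$.

Let $T$ be a maximal subset of $K$ with Euclidean distances greater
than $\d\sqrt n/2$. Then $|T|\le N(\d/4)$. Since
$\E\|g\|_2\le\sqrt n$, we also have
$\E\max_{x\in T}\langle g,x\rangle\ge\d n/2$. By Dudley's inequality,
the monotonicity of $N$, and \eqref{bp},
\begin{align*}
\d\sqrt n&\le C\int_0^1\sqrt{\log N(\max(u,\d/4))}\,du
\le C\int_{\d/8}^1\sqrt{\log N(u)}\,du\\
&\le C\int_{\d/8}^1\sqrt{\VC(K,u/16)\log(2/u)}\,du.
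\end{align*}
The function $u^{-1}\log^{-1.1}(2/u)$ is integrable on $(0,1)$. Hence
for some $u\in[\d/8,1)$, the number $s=\VC(K,u/16)/n$ satisfies
$\sqrt s\,u\log^{1.6}(2/u)\ge c\d$. Put $t=u/32$. The three inequalities
for $s$ and $t$ follow, because $u\log^{1.6}(2/u)$ is bounded on
$(0,1)$. By symmetry and convexity, $P_\s K\supset[-t,t]^\s$ for some
$\s$ of size $sn$, and this is the required lower $\ell_1$ estimate.
\endproof

\section{The fat-shattering dimension and covering} \label{s:fat}

The same proof applies without convexity. For a class $F$ of functions
on a set $\Omega$, let $\fat_\gamma(F)$ be the largest size of a set
$\s\subset\Omega$ that admits levels $(r_\omega)_{\omega\in\s}$ with the
following property: for each $\s'\subset\s$, some $f\in F$ satisfies
$f(\omega)\ge r_\omega+\gamma$ on $\s'$ and
$f(\omega)\le r_\omega-\gamma$ on $\s\setminus\s'$. The case $p=2$ of
the next statement is the main theorem of \cite{MV2}, for empirical
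measures.

\begin{theorem} \label{fat}
Let $F$ be a class of functions from $\Omega$ to $[-1,1]$, and let
$\mu_n$ be the empirical measure of points
$\omega_1,\ldots,\omega_n\in\Omega$. For $1<p<\infty$ and $0<t<1$, the
number of balls of radius $t$ in $L_p(\mu_n)$ needed to cover $F$
satisfies
$$
\log N(F,L_p(\mu_n),t)\le Cp^2\log(2/t)\cdot\fat_{t/32}(F).
$$
\end{theorem}

\proof Let $K=\{(f(\omega_i))_{i\le n}:f\in F\}$ and
$v=\fat_{\tau/2}(F)$. In Section \ref{s:bp}, redefine $\SS(B)$ to
consist of the cells $Q=\prod_{j\in\s}[h_j,h_j+\tau]$ that $B$
shatters. This means that for each $\s'\subset\s$, some $x\in B$ has
$x(j)\ge h_j+\tau$ on $\s'$ and $x(j)\le h_j$ on $\s\setminus\s'$.
The points $\omega_j$, $j\in\s$, are then distinct, so $|\s|\le v$ and
\eqref{weight} holds. The case $v=0$ is trivial as before.

Suppose that both $B_-$ and $B_+$ shatter $Q$. If $i$ belonged to $\s$,
we would have both $h_i+\tau\le h$ and $h+\tau\le h_i$. So $i\notin\s$,
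and $B$ shatters $Q\times J$. This is the first paragraph of the proof
of Lemma \ref{overlap}, and the rest of Section \ref{s:bp} is unchanged.
\endproof

\end{document}
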